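\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\gst}{\mathsf{GST}_1}
\newcommand{\BS}{\mathsf{B}\Sigma^0}
\newcommand{\IS}{\mathsf{I}\Sigma^0}
\newcommand{\Sub}[1]{#1\text{-}\mathsf{Subset}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\uh}{{\upharpoonright}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

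\title{Conservation of the pigeonhole hierarchy over collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle $\Sub{\Sigma^0_n}$ states that every $\Sigma^0_n$-definable set of integers contains an infinite set or is disjoint from one. We prove, for every $n \geq 2$, that it is $\Pi^1_1$-conservative over $\rca + \BS_n$, even together with weak K\"onig's lemma and cohesiveness. This answers a question of Le Hou\'erou, Levy Patey and Mimouni. The base theory cannot be lowered to $\rca + \IS_{n-1}$. We deduce that the first-order part of the Ginsburg--Sands theorem for $T_1$ spaces is $\mathsf{B}\Sigma_2$. We also show that the first-order part of the pigeonhole principle for $\Delta^0_n$ colorings with arbitrarily many colors is $\mathsf{B}\Sigma_{n+1}$. The proofs carry the cohesive and minimal largeness classes of Monin and Patey into nonstandard models of arithmetic.
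\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetical consequences of the infinite pigeonhole principle for definable partitions. The scheme $\Sub{\Sigma^0_n}$ states, for each $\Sigma^0_n$ formula $\varphi$ with parameters, that there is an infinite set $H$ such that $\varphi$ holds of all elements of $H$ or of none. The scheme $\Sub{\Delta^0_n}$ draws the same conclusion under the assumption that $\varphi$ is equivalent to a $\Pi^0_n$ formula. We write $\IS_n$ and $\BS_n$ for induction and collection for $\Sigma^0_n$ formulas.

Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM} proved, for $n \geq 2$, that adding $\Sub{\Sigma^0_n}$ to $\rca + \IS_n$ gives no new $\Pi^1_1$ theorem. They left the following question open. (They state it with $\Delta^0_n$ induction, which is equivalent to $\BS_n$ by Slaman~\cite{Slaman}.)

\begin{question}\label{q:main}
Let $n \geq 2$. Is $\rca + \BS_n + \Sub{\Sigma^0_n}$ a $\Pi^1_1$-conservative extension of $\rca + \BS_n$?
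\end{question}

The answer is positive at every level, and remains so if one adds weak K\"onig's lemma and the cohesiveness principle $\coh$.

\begin{theorem}[Main theorem 1]\label{main1}
For every $n \geq 2$, the theory $\wkl + \BS_n + \coh + \Sub{\Sigma^0_n}$ is $\Pi^1_1$-conservative over $\rca + \BS_n$.
\end{theorem}

This is optimal, and we can list all the induction and collection schemes over which conservation holds.

\begin{theorem}[Main theorem 2]\label{main2}
Let $n \geq 2$ and $m \geq 1$. Let $\mathsf{P}$ be $\Sub{\Delta^0_n}$ or $\Sub{\Sigma^0_n}$, and let $T$ be $\BS_m$ or $\IS_m$. Then $\rca + T + \mathsf{P}$ is $\Pi^1_1$-conservative over $\rca + T$ if and only if $m \geq n$.
\end{theorem}

The level $n = 2$ has a topological meaning. The Ginsburg--Sands theorem for countable, second-countable $T_1$ spaces ($\gst$) says that every infinite such space has an infinite subspace whose topology is discrete or cofinite. Benham, DeLapo, Dzhafarov, Solomon and Villano~\cite{BDDSV} proved that it is equivalent over $\rca$ to $\coh + \Sub{\Sigma^0_2}$, and that it is strictly stronger than Ramsey's theorem for pairs and two colors ($\rt^2_2$).

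\begin{theorem}[Main theorem 3]\label{main3}
The theories $\rca + \gst$, $\rca + \Sub{\Sigma^0_2}$ and $\rca + \BS_2$ have the same $\Pi^1_1$ consequences.
\end{theorem}

Our last theorem allows any number of colors. The scheme $\Sub{\Delta^0_n}_{<\infty}$ states that for every $k$, every total function $f : \mathbb{N} \to k$ with a $\Sigma^0_n$-definable graph is constant on some infinite set.

\begin{theorem}[Main theorem 4]\label{main4}
For every $n \geq 1$, the theories $\rca + \Sub{\Delta^0_n}_{<\infty}$ and $\rca + \BS_{n+1}$ have the same $\Pi^1_1$ consequences.
\end{theorem}

These questions belong to reverse mathematics, for which we refer to Simpson~\cite{Simpson}. The subset principles form a strictly increasing hierarchy below arithmetical comprehension~\cite{LPM}. Its first nontrivial member, $\Sub{\Delta^0_2}$, is equivalent to the stable form of $\rt^2_2$, and $\rt^2_2$ is equivalent to $\coh + \Sub{\Delta^0_2}$~\cite{CJS,CLY}. Question~\ref{q:main} therefore extends to the whole hierarchy the classical problem of finding the first-order part of $\rt^2_2$.

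\subsection{Ramsey's theorem and collection}

Hirst~\cite{Hirst} showed that $\rt^2_2$ implies $\BS_2$, and Chong, Lempp and Yang~\cite{CLY} showed that $\Sub{\Delta^0_2}$ already does. In the other direction, Cholak, Jockusch and Slaman~\cite{CJS} proved that $\rt^2_2$ is $\Pi^1_1$-conservative over $\rca + \IS_2$. Over $\rca + \BS_2$, conservation was obtained for $\forall\Pi^0_3$ sentences by Patey and Yokoyama~\cite{PY}, and for $\forall\Pi^0_4$ sentences by Le Hou\'erou, Levy Patey and Yokoyama~\cite{LPY4}. The latter authors also proved full $\Pi^1_1$-conservation over $\rca + \BS_2$ augmented with the well-foundedness of $\varepsilon_0$~\cite{LPYwf}. The case of $\coh$ is due to Chong, Slaman and Yang~\cite{CSY}.

Recently, Hwang proved that $\rca + \rt^2_2$ is $\Pi^1_1$-conservative over $\rca + \BS_2$, and Patey~\cite{Patey} proved the same for the Ordered Variable Word theorem in dimension zero. Hwang's theorem and the theorem of~\cite{LPM} quoted above are the closest earlier results. The first concerns the level $\Delta^0_2$, which is strictly below $\Sub{\Sigma^0_2}$. The second concerns all levels, but assumes $\IS_n$. Both follow from our proof. We know Hwang's theorem only from its statement in~\cite[Section 4]{Patey}. In particular, we claim no priority for the case of $\Delta^0_2$ instances, and our Lemma~\ref{lem:block} may be close to Hwang's argument.

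The case $n = 1$ of Theorem~\ref{main4} is due to Hirst~\cite{Hirst}. The case $n = 2$ follows from~\cite{CJS} and from the conservation theorem of Slaman and Yokoyama~\cite{SY} for Ramsey's theorem for pairs with arbitrarily many colors.

For $n \geq 3$, our results show that the first-order part of $\rca + \Sub{\Sigma^0_n}$ is contained in $\mathsf{B}\Sigma_n$ and not in $\mathsf{I}\Sigma_{n-1}$. We do not give an axiomatization of it.

\subsection{Largeness classes and iterated jumps}

Monin and Patey~\cite{MP} control the iterated jumps of solutions to the pigeonhole principle by a tower of Scott sets. Each Scott set carries a cohesive largeness class, which contains a minimal one, and the class at the next level is chosen inside that minimal class. A $\Sigma^0_1$ question is decided by asking whether the class of reservoirs containing a witness is large.

We use this tower one level at a time. Any member $K$ of the minimal class has a subset whose jump is computed by $K$ and the oracle of the next level (Proposition~\ref{prop:down}). This is related to the basis theorems for partition generic sets of~\cite{MPgen}. It reduces level $n+1$ of Question~\ref{q:main} to level $n$, provided that the solution can be found inside any prescribed large class.

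At the top of the tower only $\Sigma^0_1$ collection is left, so formulas must be decided in blocks, as in Shore's blocking method. Here we use largeness a second time. A large class meets every finite coloring, however many colors it has, so the choices made in one interval can be postponed until those in all later intervals are known (Lemma~\ref{lem:block}). Choosing from right to left and then applying the finite Ramsey theorem comes from the grouping arguments of~\cite{PY,LPY4}. Working in a model of $\wkl^*$ containing the jump is due to Belanger~\cite{Belanger}; see also~\cite{FKWY}. Treating a $\Sigma^0_2$ set and its complement asymmetrically is an idea of~\cite{LPM}.

\subsection{Definitions and notation}

Throughout, $M$ is a countable model of $\mathsf{I}\Delta_0 + \exp$. A subset of $M$ is \emph{finite} if it is coded in $M$, and \emph{infinite} if it is unbounded. A finite set $\sigma$ is identified with its code $\sum_{x \in \sigma} 2^x$. Formulas may contain parameters from $M$, and $\Sigma^0_n(X)$ indicates that $X$ is the only set parameter. We write $X'$ for the Turing jump of $X$ as defined in $(M,X)$.

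We use Cantor's pairing function, so $\langle j,x \rangle \geq \max(j,x)$. The \emph{columns} of a set $W$ are the sets $W_j = \{x : \langle j,x\rangle \in W\}$, and $W_{\leq i} = \{\langle j,x\rangle \in W : j \leq i\}$. An infinite set $G$ is \emph{$Y$-cohesive} if, for each column $C_l$ of each $\Delta^0_1(Y)$ set $C$, one of $G \cap C_l$ and $G \setminus C_l$ is bounded. Such a set solves all $\Delta^0_1(Y)$ instances of $\coh$.

A \emph{model} is a family of subsets of $M$, viewed as a second-order structure over $M$. The theory $\rca^*$ consists of $\mathsf{I}\Delta^0_0 + \exp$ and $\Delta^0_1$ comprehension, and it proves $\BS_1$. Adding weak K\"onig's lemma to it gives $\wkl^*$.

A \emph{scheme of level $m \geq 1$} is one of $\BS_m$ and $\IS_m$. If $T$ has level $m \geq 2$, then $T^-$ is the scheme of the same kind and of level $m-1$. We write $T(X)$ when $(M,X)$ satisfies $\Delta^0_0(X)$ induction and the scheme $T$ for formulas with parameter $X$.

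\section{Preliminary tools}\label{sec:tools}

\subsection{Schemes, jumps and Scott sets}

We use the following standard facts; see~\cite[Chapter I]{HP} and~\cite[Section 2]{IY}.

\begin{fact}\label{fact:basic}
Let $X \subseteq M$, let $T$ be a scheme of level $m$, and let $n \geq 1$.
\begin{enumerate}
\item $\BS_{m+1}(X)$ implies $\IS_m(X)$, which implies $\BS_m(X)$.
\item If $T(X)$ holds, then the $\Delta^0_1(X)$ sets form a model of $\rca^* + T$, and every $\Sigma^0_n$ formula with parameters in this model is equivalent to a $\Sigma^0_n(X)$ formula.
\item If $\IS_1(X)$ holds, then the total $\Delta^0_1(X)$ functions are closed under primitive recursion, and every bounded $\Pi^0_1(X)$ set is finite.
\item Suppose $\BS_1(X)$. Every $\Sigma^0_1(X)$ set is $\Delta^0_1(X')$, and every $\Sigma^0_{n+1}(X)$ set is $\Sigma^0_n(X')$. If $m \geq 2$, then $T(X)$ is equivalent to $T^-(X')$.
\end{enumerate}
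\end{fact}

The next fact is due to Simpson and Smith~\cite{SS} for $\BS_1$, to Harrington for $\IS_1$ (see~\cite[Section IX.2]{Simpson}), and to H\'ajek~\cite{Hajek} for the other schemes.

\begin{fact}\label{fact:wkl}
If $T$ is a scheme and $T(X)$ holds, then $X$ belongs to a model of $\wkl^* + T$.
\end{fact}

Call $W$ a \emph{Scott code over $Y$} if $W_0 = Y$, the columns of $W$ form a model of $\wkl$, and $W_{\leq i}$ is a column of $W$ for every $i \in M$. The usual construction gives such a code. We recall it because $i$ may be nonstandard.

\begin{lemma}\label{lem:scott}
If $T$ has level at least $2$ and $T(Y)$ holds, then there is a Scott code $W$ over $Y$ such that $T(W)$ holds.
\end{lemma}
\begin{proof}
Work in a model of $\wkl + T$ containing $Y$. Fix the standard enumeration $(S^Z_e)$ of binary trees with oracle $Z$: membership of a string of length $N$ is decided primitive recursively from $e$ and $Z \uh N$, and each $\Delta^0_1(Z)$ tree is contained in some $S^Z_e$ with the same paths. We require that $W_0 = Y$, and that for all $j = \langle e,i \rangle + 1$ and all $N$,
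\[
\text{if $S_e^{W_{\leq i}}$ has a node of length $N$, then $W_j \uh N$ is such a node.}
\]
All requirements up to a given bound $N$ can be met by recursion on $j$, letting $W_j \uh N$ extend a longest node of length at most $N$. Weak K\"onig's lemma therefore gives a set $W$ meeting all of them. Every infinite $\Delta^0_1(W_{\leq i})$ binary tree then has a column as a path. Every $\Delta^0_1(W_{\leq i})$ set is the only path of such a tree, so it is a column. Thus $W$ is a Scott code.
\end{proof}

\subsection{Largeness classes}

A \emph{$\Sigma^0_1(Y)$ class} will always mean a class of the form
\[
\Ucal = \{Z \subseteq M : \text{some finite } \rho \subseteq Z \text{ satisfies } \theta(\rho)\},
\]
where $\theta$ is a $\Sigma^0_1(Y)$ formula. Such a class is closed under supersets. We take the finitary form of the largeness of~\cite{MP} as our definition.

\begin{definition}
A $\Sigma^0_1(Y)$ class $\Ucal$ is \emph{large} if for every $k \geq 1$ in $M$ there is an $N$ such that every finite coloring $\chi : [0,N) \to k$ has a fiber in $\Ucal$.

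A \emph{large $\Pi^0_2(Y)$ class} is a class $\Lcal = \bigcap_{t \in M} \Ucal_t$, given with a decreasing, uniformly $\Sigma^0_1(Y)$ sequence of large classes $\Ucal_t$ such that every member of $\Ucal_t$ has an element $x \geq t$.
\end{definition}

The class of infinite sets is an example, with $\Ucal_t$ the class of sets having an element $x \geq t$. Every member of a large $\Pi^0_2(Y)$ class is infinite.

\subsection{The framework}\label{sec:framework}

From here to the end of Section~\ref{sec:top}, fix a scheme $T$ of level $m \geq 2$, a set $Y$ such that $T(Y)$ holds, and a large $\Pi^0_2(Y)$ class $\Lcal = \bigcap_t \Ucal_t$. By Lemma~\ref{lem:scott}, fix a Scott code $W$ over $Y$ such that $T(W)$ holds. Then $T^-(W')$ holds, so by Fact~\ref{fact:wkl} we can fix a model
\[
\Ncal \models \wkl^* + T^- \quad\text{with } W' \in \Ncal.
\]
Note that $\IS_1(W)$ always holds, whereas $\Ncal$ may fail $\IS_1$ when $T$ is $\BS_2$.

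Let $R_{\langle j,l \rangle}$ be the $l$th column of $W_j$. For a finite binary string $\xi$, let
\[
X_\xi = \{x \geq |\xi| : \text{for all } a < |\xi|,\ x \in R_a \leftrightarrow \xi(a) = 1\}.
\]

\begin{lemma}\label{lem:path}
There is an infinite binary sequence $\eta \in \Ncal$ such that $X_{\eta \uh s} \in \Lcal$ for every $s$.
\end{lemma}
\begin{proof}
The strings $\xi$ with $X_\xi \in \Ucal_{|\xi|}$ form a tree. It is $\Sigma^0_1(W)$, so it belongs to $\Ncal$. Given $s$, the interval $[0,s)$ and the sets $X_\xi$ with $|\xi| = s$ partition $M$ into $2^s+1$ parts. One of them is in the large class $\Ucal_s$, and it is not $[0,s)$. So the tree is infinite, and has a path $\eta \in \Ncal$. For $u \geq s,t$ we have $X_{\eta \uh s} \supseteq X_{\eta \uh u} \in \Ucal_u \subseteq \Ucal_t$.
\end{proof}

Fix such an $\eta$, and put
\[
X_s = X_{\eta \uh s}, \qquad \hat Y = W' \oplus \eta.
\]
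The sets $X_s$ are infinite and decreasing, and each $R_a$ with $a < s$ contains $X_s$ or is disjoint from it. They play the part of the cohesive class of~\cite{MP}. Since $\hat Y \in \Ncal$, we have $T^-(\hat Y)$. For fixed $s$, the set $X_s$ is $\Delta^0_1(W_{\leq s})$, with the finite parameter $\eta \uh s$. With $s$ as a variable, every relation that is $\Sigma^0_1(W)$ or $\Pi^0_1(W)$ in $\eta \uh s$ is $\Delta^0_1(\hat Y)$.

Call a class \emph{local} if it is a $\Sigma^0_1(W_{\leq i})$ class for some $i \in M$.

\begin{lemma}\label{lem:cohesive}
A local class that contains every $X_s$ is large.
\end{lemma}
\begin{proof}
Let $\Vcal$ be local and not large, as witnessed by $k$. Consider the colorings $\chi : [0,N) \to k$ such that no fiber is found to be in $\Vcal$ within $N$ steps. They form an infinite $k$-branching tree, which belongs to the model of $\wkl$ given by the columns of $W$. A path is a coloring of $M$ with no fiber in $\Vcal$. So there is a $j$ such that the sets $R_{\langle j,l \rangle}$, for $l < k$, partition $M$ and none of them is in $\Vcal$. Let $s$ exceed all the numbers $\langle j,l \rangle$ with $l < k$. Then $X_s$ is contained in one of these sets, so $X_s \notin \Vcal$.
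\end{proof}

\subsection{The minimal class}

Enumerate the local classes as $(\Vcal_e)_{e \in M}$, where $\Vcal_{\langle d,i \rangle}$ is defined by the $d$th $\Sigma^0_1$ formula with oracle $W_{\leq i}$. The relation $X_s \in \Vcal_e$ is $\Delta^0_1(\hat Y)$. Let $\hat\Ucal_t$ be the class of sets having a finite subset $\rho$ such that
\begin{equation}\label{eq:minimal}
\rho \in \Ucal_t \quad\text{and}\quad (\forall e < t)\,\bigl(\rho \in \Vcal_e \ \vee\ (\exists s)\, X_s \notin \Vcal_e\bigr).
\end{equation}
Let $\hat\Lcal = \bigcap_t \hat\Ucal_t$. This is our version of the minimal class of~\cite{MP}.

\begin{lemma}\label{lem:minimal}
Suppose $m \geq 3$. Then $\hat\Lcal$ is a large $\Pi^0_2(\hat Y)$ class. It is contained in each local class that contains every $X_s$.
\end{lemma}
\begin{proof}
By $\BS_1(\hat Y)$, formula~\eqref{eq:minimal} is $\Sigma^0_1(\hat Y)$. The classes $\hat\Ucal_t$ decrease, and $\hat\Ucal_t \subseteq \Ucal_t$. Fix $t$. Since $m \geq 3$, we have $\IS_1(\hat Y)$, so the set
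\[
E = \{e < t : (\forall s)\, X_s \in \Vcal_e\}
\]
is finite. Formula~\eqref{eq:minimal} says that $\rho \in \Ucal_t$ and $\rho \in \Vcal_e$ for all $e \in E$. By $\BS_1(W)$, this is a $\Sigma^0_1(W_{\leq t})$ property with parameter $E$, and for each $s$ it holds of some initial segment of $X_s$. So $\hat\Ucal_t$ is local and contains every $X_s$. It is large by Lemma~\ref{lem:cohesive}.

If $\Vcal_e$ contains every $X_s$, then $\hat\Ucal_{e+1} \subseteq \Vcal_e$, which gives the last assertion.
\end{proof}

\section{Forcing with cohesive reservoirs}

\subsection{The forcing conditions}

We use Mathias forcing with the sets $X_s$ as the only reservoirs.

\begin{definition}
A \emph{condition} is a pair $c = (\sigma,s)$, where the \emph{stem} $\sigma = \sigma_c$ is a finite subset of $[0,s)$. A condition $(\tau,u)$ \emph{extends} $(\sigma,s)$ if $u \geq s$, $\sigma \subseteq \tau$ and $\tau \setminus \sigma \subseteq X_s$.
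\end{definition}

Extension is transitive. We code $(\sigma,s)$ by the finite set $\sigma \cup \{s\}$, so a condition with a larger second coordinate has a larger code.

For a nonempty finite set $\sigma$, let $J(\sigma)$ be the set of $e < \max\sigma$ such that $\Phi_e^{\sigma \oplus Y}(e)$ halts with running time and use below $\max \sigma$. Let $J(\emptyset) = \emptyset$. The function $J$ is $\Delta^0_1(Y)$, and $J(\sigma) \subseteq J(\tau)$ whenever $\sigma$ is an initial segment of $\tau$. If $Z$ is infinite and $\BS_1(Z \oplus Y)$ holds, then $(Z \oplus Y)'$ is the union of the sets $J(\sigma)$ for the finite initial segments $\sigma$ of $Z$.

\begin{definition}
A condition $(\sigma,s)$ \emph{decides} $e$ if either $e \in J(\sigma)$, or $e \notin J(\sigma \cup \rho)$ for every finite $\rho \subseteq X_s$. An extension $(\tau,u)$ of $(\sigma,s)$ is \emph{decisive} if $u > s$ and $(\tau,u)$ decides every $e < s$.
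\end{definition}

All these relations are $\Delta^0_1(\hat Y)$. If a condition decides $e$, then so do its extensions.

\subsection{The core lemma}

The next lemma builds the generic set without $\Sigma^0_1$ induction. The construction may run only along a cut of $M$. This does no harm, because the size of each block of formulas is given by the current condition and not by the number of the stage.

\begin{lemma}\label{lem:core}
Let $\Pcal$ be a model of $\rca^* + T^-$ containing $\hat Y$, and let $B \subseteq M$. Suppose that $\Pcal$ contains a set $Q$ of conditions and a function $F : Q \to Q$ such that:
\begin{enumerate}
\item some $c_0 \in Q$ has an empty stem;
\item for each $c \in Q$, the condition $F(c)$ is a decisive extension of $c$, and $\sigma_{F(c)} \setminus \sigma_c \subseteq B$.
\end{enumerate}
Then there is a $Y$-cohesive set $G \subseteq B$ such that $G \in \Lcal$ and $T(G \oplus Y)$ holds.
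\end{lemma}
\begin{proof}
A \emph{run} is a finite subset of $Q$ with least element $c_0$, in which every other element is the image under $F$ of the preceding one. By $\Delta^0_0$ induction in $\Pcal$, of any two runs one is an initial segment of the other. Let $O$ be the union of all runs. A condition $c$ is in $O$ exactly when it is the last element of a run contained in $[0,c]$, so $O \in \Pcal$. Since $F(c) > c$, the element of $O$ following $c$ is $F(c)$. Thus $O$ has no greatest element, and is infinite. It follows that the second coordinates of its members are unbounded. By induction in $\Pcal$ again, later members of $O$ extend earlier ones.

Let $G = \bigcup_{c \in O} \sigma_c$. For every $(\sigma,s) \in O$ we have
\begin{equation}\label{eq:generic}
G \cap [0,s) = \sigma \quad\text{and}\quad G \setminus \sigma \subseteq X_s.
\end{equation}
Hence $G \in \Pcal$. If $x \in G$, the first member of $O$ with $x$ in its stem has the form $F(c)$ with $x \notin \sigma_c$, so $x \in B$. Moreover, every $e$ is decided by a member of $O$: take $F(\sigma,s)$ for any $(\sigma,s) \in O$ with $s > e$.

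We show that $G \in \Lcal$. Fix $t$. Let $e$ be an index of the machine that, with oracle $Z \oplus Y$, searches for a witness to $Z \in \Ucal_t$ and halts when it finds one. Let $(\sigma,s) \in O$ decide $e$. The set $\sigma \cup X_s$ is infinite, is $\Delta^0_1(W)$, and belongs to $\Ucal_t$. So $e \in J(\sigma \cup \rho)$ for some finite $\rho \subseteq X_s$. As $(\sigma,s)$ decides $e$, we get $e \in J(\sigma)$. Thus $\sigma \in \Ucal_t$, and so $G \in \Ucal_t$.

In particular $G$ is infinite. Every $\Delta^0_1(Y)$ set is a column of $W$, so its own columns are among the sets $R_a$. By~\eqref{eq:generic}, $G$ is $Y$-cohesive.

Finally, given $e$, search for a condition $(\sigma,s) \in O$ deciding $e$. By~\eqref{eq:generic}, we have $e \in (G \oplus Y)'$ if and only if $e \in J(\sigma)$. So $(G \oplus Y)' \in \Pcal$, and $T^-((G \oplus Y)')$ holds. Fact~\ref{fact:basic}(4) gives $T(G \oplus Y)$.
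\end{proof}

\subsection{Descending one level}

The forcing question of~\cite{MP} now gives the step between two consecutive levels of the tower.

\begin{proposition}\label{prop:down}
Suppose $m \geq 3$. Let $K \in \hat\Lcal$ be such that $T^-(K \oplus \hat Y)$ holds. Then there is a $Y$-cohesive set $G \subseteq K$ such that $G \in \Lcal$ and $T(G \oplus Y)$ holds.
\end{proposition}
\begin{proof}
Let $\Pcal$ consist of the $\Delta^0_1(K \oplus \hat Y)$ sets. It is a model of $\rca + T^-$. Given a condition $(\sigma,s)$ and a number $e$, consider the local class
\[
\Vcal = \{Z : e \in J(\sigma \cup \rho) \text{ for some finite } \rho \subseteq Z \cap X_s\}.
\]
If $X_u \notin \Vcal$ for some $u$, we may take $u \geq s$, and then $(\sigma,u)$ decides $e$. Otherwise $K \in \Vcal$ by Lemma~\ref{lem:minimal}. Then $e \in J(\sigma \cup \rho)$ for some finite $\rho \subseteq K \cap X_s$, and $(\sigma \cup \rho,u)$ decides $e$ for all large $u$.

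So every condition has an extension that decides $e$ and adds only elements of $K$ to the stem. Taking the least such extension defines a function in $\Pcal$. Starting from $(\sigma,s+1)$, apply this function for $e = 0,\dots,s-1$ in turn, and call the result $F(\sigma,s)$. By primitive recursion, $F$ is total and belongs to $\Pcal$. Apply Lemma~\ref{lem:core} with $B = K$ and with $Q$ the set of all conditions.
\end{proof}

\section{The top level}\label{sec:top}

We now treat $\Sigma^0_2(Y)$ instances, assuming only $m \geq 2$. The recursion in the last proof is no longer available, since $\Ncal$ need not satisfy $\IS_1$. Instead we iterate a $\Delta^0_1(W)$ function, which does not depend on the instance.

\subsection{Deciding a block of formulas}

\begin{lemma}\label{lem:block}
Let $(\sigma^0,s)$ and $(\sigma^1,s)$ be conditions. There is a $u > s$ with the following property. For every finite coloring $\chi : X_s \cap [0,u) \to 2$, there are $i < 2$ and a finite $\rho \subseteq \chi^{-1}(i)$ such that $(\sigma^i \cup \rho, u)$ decides every $e < s$.
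\end{lemma}
\begin{proof}
Suppose there is no such $u$. For a finite set $\sigma$, let $\nu(\sigma)$ be the number of elements of $J(\sigma) \cap [0,s)$. We shall find a finite set on which $\nu$ exceeds $s$.

Let $v \geq s$. Call a finite set $D \subseteq X_s \setminus [0,v)$ \emph{productive over $v$} if there is a finite coloring $\chi : X_s \cap [0,v) \to 2$, called a \emph{witness}, such that
\begin{equation}\label{eq:productive}
(\forall i < 2)\,(\forall \rho \subseteq \chi^{-1}(i))\,(\exists \tau \subseteq D)\quad
\nu(\sigma^i \cup \rho \cup \tau) > \nu(\sigma^i \cup \rho).
\end{equation}
Here $\rho$ and $\tau$ range over finite sets. A productive set is nonempty. As $s$ is fixed, productivity is a $\Delta^0_1(W_{\leq s})$ relation in $D$ and $v$.

\smallskip
\emph{Step 1: for each $v \geq s$, the class of sets containing a productive set over $v$ is large.}
This class is local, so by Lemma~\ref{lem:cohesive} it is enough to show that it contains each $X_t$. Take $u > \max(t,v)$. By assumption there is a coloring of $X_s \cap [0,u)$ for which the conclusion of the lemma fails. Let $\chi$ be its restriction to $X_s \cap [0,v)$. For each $i < 2$ and each $\rho \subseteq \chi^{-1}(i)$, the condition $(\sigma^i \cup \rho,u)$ leaves some $e < s$ undecided. Hence some finite $\tau \subseteq X_u$ satisfies the inequality in~\eqref{eq:productive}. By $\BS_1(W)$, these sets $\tau$ can all be taken inside one finite $D \subseteq X_u$. This $D$ is productive over $v$, and $D \subseteq X_t$.

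\smallskip
\emph{Step 2: a sequence of intervals.}
Let $r = 4^{s+1}$. By the finite Ramsey theorem, which is provable in $\mathsf{I}\Sigma_1$, every $2$-coloring of the pairs from $[0,r)$ has a homogeneous set of size $s+1$.

By Step 1, for each $v \geq s$ there is a $v^+ > v$ such that every coloring of $[v,v^+)$ with $2^r$ colors has a monochromatic subset that is productive over $v$. Taking the least such $v^+$ defines a total $\Delta^0_1(W)$ function. By $\IS_1(W)$, there is a finite sequence
\[
s = v_0 < v_1 < \dots < v_r \quad\text{with } v_{l+1} = v_l^+ .
\]

\emph{Step 3: choosing from right to left.}
For $l = r-1,\dots,0$, we choose a set $D_l \subseteq X_s \cap [v_l,v_{l+1})$ that is productive over $v_l$, and a witness $\chi_l$, so that $\chi_p$ is constant on $D_l$ whenever $l < p < r$. Suppose the choices have been made for all $p > l$. These colorings $\chi_p$ are all defined on $X_s \cap [v_l,v_{l+1})$. Color each element $x$ of this set by the tuple $(\chi_p(x))_{l<p<r}$, and color the rest of the interval with any one of the same colors. At most $2^r$ colors are used, so Step 2 provides $D_l$ and $\chi_l$. This recursion involves only bounded searches in finite data.

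\smallskip
\emph{Step 4: the contradiction.}
For $l < p < r$, color the pair $\{l,p\}$ by the value of $\chi_p$ on $D_l$. Let $l_0 < \dots < l_s$ be homogeneous, with color $i$. We define $\rho_0 = \emptyset, \rho_1, \dots, \rho_{s+1}$ so that
\[
\rho_j \subseteq \bigcup_{j' < j} D_{l_{j'}} \quad\text{and}\quad \nu(\sigma^i \cup \rho_j) \geq j .
\]
Given $\rho_j$ with $j \leq s$, homogeneity yields $\rho_j \subseteq \chi_{l_j}^{-1}(i)$. By~\eqref{eq:productive}, some $\tau \subseteq D_{l_j}$ satisfies $\nu(\sigma^i \cup \rho_j \cup \tau) > \nu(\sigma^i \cup \rho_j)$. Let $\rho_{j+1} = \rho_j \cup \tau$. This is again a bounded recursion. It ends with $\nu(\sigma^i \cup \rho_{s+1}) \geq s+1$, which is impossible.
\end{proof}

\subsection{Solutions to $\Sigma^0_2$ instances}

Without $\IS_2$, the initial segments of a $\Sigma^0_2$ set need not be finite. So Lemma~\ref{lem:block} cannot be applied to the instance itself, and we apply it to approximations.

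\begin{proposition}\label{prop:top}
Let $A$ be a $\Sigma^0_2(Y)$ set. There is a $Y$-cohesive set $G \in \Lcal$ such that $G \subseteq A$ or $G \subseteq M \setminus A$, and such that $T(G \oplus Y)$ holds.
\end{proposition}
\begin{proof}
The set $A$ is $\Sigma^0_1(W')$. Write $A = \bigcup_t A_t$, where $(A_t)$ is an increasing sequence of finite sets that belongs to $\Ncal$, and $A_t \subseteq [0,t)$. By $\BS_1$ in $\Ncal$, every finite subset of $A$ is contained in some $A_t$. We apply Lemma~\ref{lem:core} with $\Pcal = \Ncal$, in one of two ways.

\smallskip
\textbf{Case 1:} every condition whose stem is contained in $A$ has a decisive extension whose stem is contained in $A$.

Let $Q$ be the set of conditions $(\sigma,s)$ with $\sigma \subseteq A_s$. A decisive extension remains decisive when its second coordinate is increased. So every $c \in Q$ has a decisive extension in $Q$, and we let $F(c)$ be the least one. Then $Q$ and $F$ belong to $\Ncal$, and Lemma~\ref{lem:core} applies with $B = A$.

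\smallskip
\textbf{Case 2:} some condition $(\sigma^*,s^*)$ with $\sigma^* \subseteq A$ has no decisive extension whose stem is contained in $A$.

We first find a function $g \in \Ncal$ such that, for every finite family $\Fcal$ of finite sets and every $t$,
\begin{equation}\label{eq:selector}
\text{if some member of $\Fcal$ is disjoint from $A_t$, then $g(\Fcal)$ is such a member.}
\end{equation}
Identify families with their codes. Consider the finite functions $g$ on $[0,N)$ that satisfy $g(\Fcal) \leq \Fcal$ and~\eqref{eq:selector} for all $\Fcal,t < N$. They form a tree in $\Ncal$. This tree has a node at each level $N$: from each nonempty $\Fcal < N$, pick a member that is disjoint from $A_t$ for the largest possible $t < N$. Its branching is bounded by the identity function, so it can be coded as a binary tree in $\rca^*$. Weak K\"onig's lemma in $\Ncal$ gives $g$.

Let $Q$ be the set of conditions $(\sigma,s)$ with $s \geq s^*$. Given $(\sigma,s) \in Q$, let $u$ be least as in Lemma~\ref{lem:block} for $\sigma^0 = \sigma$ and $\sigma^1 = \sigma^*$. Put
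\[
\Fcal = \{\rho \subseteq X_s \cap [0,u) : (\sigma \cup \rho,u) \text{ decides every } e < s\}.
\]
Deciding is a $\Delta^0_1(\hat Y)$ relation. So $\Fcal$ is finite, and $u$ and $\Fcal$ are obtained from $(\sigma,s)$ by functions in $\Ncal$.

Fix $t$, and let $\chi$ be the characteristic function of $A_t$ on $X_s \cap [0,u)$. Lemma~\ref{lem:block} gives some $i < 2$ and $\rho \subseteq \chi^{-1}(i)$. If $i = 1$, then $\rho \subseteq A \cap X_{s^*}$, and $(\sigma^* \cup \rho,u)$ is a decisive extension of $(\sigma^*,s^*)$ whose stem is contained in $A$. This is excluded. So $i = 0$, and $\rho$ is a member of $\Fcal$ disjoint from $A_t$.

Since $t$ was arbitrary, \eqref{eq:selector} shows that $g(\Fcal)$ belongs to $\Fcal$ and is disjoint from $A$. Set $F(\sigma,s) = (\sigma \cup g(\Fcal),u)$. Then $F \in \Ncal$, and Lemma~\ref{lem:core} applies with $B = M \setminus A$.
\end{proof}

\section{Conservation and its limits}

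\subsection{Adding one solution}

We now let $T$, $Y$ and $\Lcal$ vary. Requiring the solution to lie in an arbitrary large class is what allows an induction on $n$.

\begin{theorem}\label{thm:extension}
Let $T$ be a scheme of level $m$, let $T(Y)$ hold, and let $\Lcal$ be a large $\Pi^0_2(Y)$ class.
\begin{enumerate}
\item Suppose $2 \leq n \leq m$, and let $A$ be $\Sigma^0_n(Y)$. There is a $Y$-cohesive set $G \in \Lcal$ such that $G \subseteq A$ or $G \subseteq M \setminus A$, and such that $T(G \oplus Y)$ holds.
\item Suppose $1 \leq n < m$. Let $k \in M$, and let $f : M \to k$ have a $\Sigma^0_n(Y)$ graph. There is a set $G \in \Lcal$ such that $f$ is constant on $G$ and $T(G \oplus Y)$ holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Both parts are proved by external induction on $n$, for all $T$, $Y$ and $\Lcal$ at once.

The case $n = 2$ of (1) is Proposition~\ref{prop:top}. For the case $n = 1$ of (2), note that $f$ is $\Delta^0_1(Y)$ and that $\BS_2(Y)$ holds. Write $\Lcal = \bigcap_t \Ucal_t$, and suppose that no fiber of $f$ is in $\Lcal$. The relation $f^{-1}(i) \notin \Ucal_t$ is $\Pi^0_1(Y)$, and the classes $\Ucal_t$ decrease. By $\BS_2(Y)$, there is a single $t$ such that no fiber is in $\Ucal_t$. This contradicts the largeness of $\Ucal_t$. So some fiber is in $\Lcal$, and we take it as $G$.

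In the inductive step of either part we have $m \geq 3$. Construct $\hat Y$ and $\hat\Lcal$ from $T$, $Y$ and $\Lcal$ as in Section~\ref{sec:tools}. Then $T^-(\hat Y)$ holds, and $\hat\Lcal$ is a large $\Pi^0_2(\hat Y)$ class by Lemma~\ref{lem:minimal}. By Fact~\ref{fact:basic}(4), the set $A$, or the graph of $f$, is $\Sigma^0_{n-1}(\hat Y)$. The induction hypothesis for $T^-$, $\hat Y$ and $\hat\Lcal$ gives a homogeneous set $K \in \hat\Lcal$ such that $T^-(K \oplus \hat Y)$ holds. Proposition~\ref{prop:down} gives a $Y$-cohesive set $G \subseteq K$ such that $G \in \Lcal$ and $T(G \oplus Y)$ holds. As a subset of $K$, the set $G$ is homogeneous.
\end{proof}

\subsection{The conservation theorems}

\begin{theorem}\label{thm:conservation}
Let $T$ be a scheme of level $m \geq 2$. Then
\[
\wkl + T + \coh + \Sub{\Sigma^0_m} + \Sub{\Delta^0_{m-1}}_{<\infty}
\]
is $\Pi^1_1$-conservative over $\rca + T$.
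\end{theorem}
\begin{proof}
Suppose that $\rca + T$ does not prove $\forall X\, \varphi(X)$, where $\varphi$ is arithmetical. There are a countable $M$ and a set $Y^0 \subseteq M$ such that $T(Y^0)$ and $\neg\varphi(Y^0)$ hold.

We build sets $Y^{j+1} = G^j \oplus Y^j$, for standard $j$, such that $T(Y^j)$ always holds. At each step, $G^j$ solves one instance, with $\Delta^0_1(Y^j)$ parameters, of one of the four principles being added. For weak K\"onig's lemma we use Fact~\ref{fact:wkl}. For the other three we use Theorem~\ref{thm:extension}, with $\Lcal$ the class of infinite sets. Since $M$ is countable, we can arrange that every instance that appears is eventually treated.

The sets that are $\Delta^0_1(Y^j)$ for some $j$ form a model of $\rca + T$, by Fact~\ref{fact:basic}. Being an instance and being a solution are arithmetical properties, so they are unaffected by adding sets. Hence this model satisfies the four principles. It contains $Y^0$, so it refutes $\forall X\, \varphi(X)$.
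\end{proof}

\begin{proof}[Proof of Main theorem 1 (Theorem~\ref{main1})]
Apply Theorem~\ref{thm:conservation} with $T = \BS_n$.
\end{proof}

\begin{proof}[Proof of Main theorem 3 (Theorem~\ref{main3})]
Over $\rca$, the principle $\gst$ is equivalent to $\coh + \Sub{\Sigma^0_2}$ by~\cite{BDDSV}, and $\Sub{\Sigma^0_2}$ implies $\BS_2$ by~\cite{CLY}. The result follows from Theorem~\ref{main1} with $n = 2$.
\end{proof}

\begin{proof}[Proof of Main theorem 4 (Theorem~\ref{main4})]
By Theorem~\ref{thm:conservation} with $T = \BS_{n+1}$, it remains to show that $\rca + \Sub{\Delta^0_n}_{<\infty}$ proves $\BS_{n+1}$. This is a relativization of Hirst's argument~\cite{Hirst}. By induction on $n$ we may assume $\BS_n$, and it suffices to prove $\Pi^0_n$ collection.

Suppose $(\forall i < k)(\exists y)(\forall z)\,\psi(i,y,z)$, where $\psi$ is $\Sigma^0_{n-1}$ and $k \geq 1$. Let $y_t(i)$ be the least $y < t$ such that $(\forall z < t)\,\psi(i,y,z)$, or $t$ if there is none. Let $f(t)$ be the least $i < k$ at which $y_t(i)$ is maximal. By $\BS_n$, the function $f$ is total and has a $\Sigma^0_n$ graph.

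Let $f$ be constant with value $i$ on an infinite set $H$, and choose $y$ with $(\forall z)\,\psi(i,y,z)$. For $t \in H$ with $t > y$, and for $j < k$, we have $y_t(j) \leq y_t(i) \leq y$. So $(\exists y' \leq y)(\forall z < t)\,\psi(j,y',z)$ holds for arbitrarily large $t$. By $\BS_n$, we obtain $(\exists y' \leq y)(\forall z)\,\psi(j,y',z)$. Thus $y$ is the required bound.
\end{proof}

\subsection{Failure of conservation below $\BS_n$}

For the converse direction we use a model in which all elements are definable. Seetapun and Slaman~\cite{SeSl} used a model that definably injects into a bounded set in a similar way, to show that Ramsey's theorem for pairs is not conservative over $\rca$.

\begin{proposition}\label{prop:sharp}
For every $n \geq 2$, there is a first-order sentence that is provable in $\rca + \Sub{\Delta^0_n}$ but not in $\rca + \IS_{n-1}$.
\end{proposition}
\begin{proof}
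By Paris and Kirby~\cite{PK} (see also~\cite[Section 10.1]{Kaye}), there is a countable nonstandard model $M$ of $\mathsf{I}\Sigma_{n-1}$ in which every element is defined by a $\Sigma_n$ formula without parameters. Fix a nonstandard $a \in M$, and a universal $\Sigma_n$ formula $\exists y\, \pi(e,x,y)$ with $\pi$ in $\Pi_{n-1}$.

For $t \in M$, let $L_t$ list in increasing order the pairs $\langle x,y \rangle < t$ that are, for some $e < a$, the least pair satisfying $\pi(e,x,y)$. By $\mathsf{I}\Sigma_{n-1}$, the list $L_t$ is finite, it has length at most $a$, and the function $t \mapsto L_t$ has a $\Sigma_n$ graph. If $t \leq t'$, then $L_t$ is an initial segment of $L_{t'}$. Every $x \in M$ is the first coordinate of an entry of some $L_t$, since it is defined by a formula with a standard index $e < a$.

Define a finite partial $2$-coloring $\gamma_t$ by going through $L_t$ in order. At an entry $\langle x,y \rangle$, do the following.
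\begin{enumerate}
\item If the finite set coded by $x$ has at least two uncolored elements, give the least two the colors $0$ and $1$.
\item Then, if $x$ itself is uncolored, give it the color $0$.
\end{enumerate}
At most $3a$ elements are colored by $\gamma_t$, and $\gamma_t \subseteq \gamma_{t'}$ for $t \leq t'$. The union $\gamma$ of these colorings is total and has a $\Sigma_n$ graph. So $A = \gamma^{-1}(1)$ is defined in $M$ both by a $\Sigma_n$ formula $\varphi(x,a)$ and by a $\Pi_n$ formula $\psi(x,a)$. A finite set with at least $3a+2$ elements still has two uncolored elements when its code is reached. It therefore meets both $A$ and its complement.

Consider the sentence stating that, for every $a$ such that $\varphi(\cdot,a)$ and $\psi(\cdot,a)$ are equivalent, there are finite sets of every size on which the truth value of $\varphi(\cdot,a)$ is constant. It is provable in $\rca + \Sub{\Delta^0_n}$, because $\rca$ proves that an infinite set has finite subsets of every size. It fails in $M$, and the $\Delta_1$-definable subsets of $M$ form a model of $\rca + \IS_{n-1}$.
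\end{proof}

\begin{proof}[Proof of Main theorem 2 (Theorem~\ref{main2})]
If $m \geq n$, then $\mathsf{P}$ follows from $\Sub{\Sigma^0_m}$, and Theorem~\ref{thm:conservation} gives conservation. If $m < n$, then $T$ follows from $\rca + \IS_{n-1}$, while $\mathsf{P}$ implies $\Sub{\Delta^0_n}$. The sentence of Proposition~\ref{prop:sharp} is then provable in $\rca + T + \mathsf{P}$ and not in $\rca + T$.
\end{proof}

\end{document}
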